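\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{An Elementary Proof of Polynomial Mixing\\ for the Critical Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a self-contained proof that, at the tree uniqueness threshold, the Ising Glauber dynamics on an $n$-vertex graph with degrees at most $d$ mixes in $O(n^{4+4/(d-2)})$ steps. We raise the inverse temperature in small increments, each realized by attaching an extra spin to every edge. The cost of an increment is controlled by a single estimate on the effect of changing the field at one vertex. The argument needs no log-Sobolev criterion, stochastic localization or correlation inequality.
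\end{abstract}

\section{Introduction}
By the work of Weitz~\cite{Weitz}, Ising correlations on a graph with degrees at most $d$ decay exponentially as long as the inverse temperature stays below the solution $\beta_c$ of
\[
(d-1)\tanh(\beta_c)=1.
\]
At $\beta_c$ itself, his bound on the total influence of a vertex is no longer uniform in the size of the graph. The Glauber dynamics nevertheless mixes in polynomial time, as was shown in~\cite{B-B-D,C-C-Y-Z,P-S}. Our purpose is to prove this from first principles, in the following explicit form of the main theorem of Prodromidis and Sly~\cite{P-S}.

\begin{thm}\label{main}
Let $d\ge3$, and let $G$ be a graph with $n$ vertices, all of degree at most $d$. The Glauber dynamics for the zero-field Ising model on $G$ at $\beta_c$ satisfies
\[
t_{\mathrm{mix}}\le 4e^6\,n^{4+\frac{4}{d-2}}.
\]
In particular, $t_{\mathrm{mix}}\le n^9$ for all $n\ge 4e^6$, whatever the value of $d$.
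\end{thm}

The two sides of the threshold were understood first. Above $\beta_c$, mixing on random $d$-regular graphs takes exponential time, by results of Gerschenfeld and Montanari~\cite{G-M}. Below $\beta_c$, Mossel and Sly~\cite{M-S} obtained a bound of order $n\log n$ on every graph.

At the threshold, Prodromidis and Sly~\cite{P-S} and Bauerschmidt, Bodineau and Dagallier \cite[Example 6.19]{B-B-D} deduce polynomial mixing from the log-Sobolev criterion of Bauerschmidt and Dagallier~\cite{B-D}. These deductions are short, but the criterion rests on the Polchinski flow and on the correlation inequality of Ding, Song and Sun~\cite{D-S-S}. Chen, Chen, Yin and Zhang~\cite{C-C-Y-Z} combine the localization schemes of Chen and Eldan~\cite{C-E} with spectral independence to get $O(n^{3+4/(d-2)}\log n)$, and Pei~\cite{Pei} has improved this to $O(n^{2+2/(d-2)}\log n)$. Our exponent is larger than these two. The gain is in the proof, which uses only the law of total variance and the diagonalization of symmetric matrices.

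Several of the ideas come from earlier work. The plan of writing the measure as a mixture of higher-temperature models with random fields, and paying the integral of a susceptibility, is that of~\cite{B-D,C-E}, following~\cite{B-B,E-K-Z}. Closest to our argument are the two-block samplers of~\cite{C-C-Y-Z}, with Gaussian auxiliary variables, and of Chen, Ju, Miao, Yin and Zhang~\cite{C-J-M-Y-Z}, with discrete ones on the edges. Both are analyzed through localization schemes. Our extra spins come from the classical decoration transformation~\cite{Fisher}. Proposition~\ref{field} is Weitz's recursion in the form known as coupling independence (see~\cite{G-M-P} and \cite[Section 7]{C-F}), and bounding eigenvalues by a Lipschitz contraction is an argument of M.-F.~Chen~\cite{Chen}. What this note adds is the observation that, for a small temperature increment, the two-block sampler of the decorated model is such a contraction, by two applications of that same recursion. This replaces the localization analysis altogether.

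\section{Proof of the Main Theorem}
\subsection{Basic Definitions}
We first fix notation and derive the theorem from Lemma~\ref{step}, which compares two nearby temperatures. Throughout, $G=(V,E)$ is as in Theorem~\ref{main}.

\begin{defn}
\begin{itemize}
\item For $\beta\ge0$ and a field $h\in\R^V$, the Ising measure on $\{-1,1\}^V$ is
\[
\mu_{\beta,h}(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v+\sum_{v\in V}h(v)\sigma_v\Big).
\]
The same notation is used on other graphs, and $\mu(f)$ is the mean of $f$ under $\mu$.
\item A step of the \textbf{Glauber dynamics} for $\mu$ picks a uniform vertex $v$ and redraws $\sigma_v$ from its conditional law given $\sigma_{V\setminus v}$. If $P$ is the transition matrix, $t_{\mathrm{mix}}$ is the least $t$ such that $\mathrm{d}_{\mathrm{TV}}(P^t(\sigma,\cdot),\mu)\le1/4$ for every $\sigma$.
\item Let $\tau(\beta)\in(0,\infty]$ be the least constant such that, for \textbf{every} field $h$ and every function $f$ of $\sigma\sim\mu_{\beta,h}$,
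\[
\Var(f)\le\tau(\beta)\sum_{v\in V}\E\big[\Var(f\mid\sigma_{V\setminus v})\big].
\]
\item For a function $f$ of finitely many spins, $\Lip(f)$ is the largest amount by which $f$ can change when one spin is flipped. It vanishes only if $f$ is constant.
\end{itemize}
\end{defn}

We recall two standard facts, with their proofs. The map $\Pi_vf=\E[f\mid\sigma_{V\setminus v}]$ is an orthogonal projection in $L^2(\mu_{\beta,h})$, and $\E[\Var(f\mid\sigma_{V\setminus v})]=\langle f,(I-\Pi_v)f\rangle$. When $\beta=0$, these projections commute and their product maps $f$ to its mean. In a common eigenbasis we see that $I-\prod_v\Pi_v\preceq\sum_v(I-\Pi_v)$, which is the Efron--Stein inequality
\begin{equation}\label{zero}
\tau(0)\le1.
\end{equation}
For any $\beta$, the eigenvalues of $P=\frac1n\sum_v\Pi_v$ on functions of mean zero lie in $[0,1-\frac1{n\tau(\beta)}]$. Hence, by reversibility and Cauchy--Schwarz, with $\mu=\mu_{\beta,h}$,
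\begin{equation}\label{mix}
2\,\mathrm{d}_{\mathrm{TV}}(P^t(\sigma,\cdot),\mu)\le\Big\|P^t\Big(\frac{\mathbf 1_\sigma}{\mu(\sigma)}-1\Big)\Big\|_{L^2(\mu)}\le\frac{e^{-t/(n\tau(\beta))}}{\sqrt{\mu(\sigma)}}.
\end{equation}

It remains to follow the growth of $\tau$ from $0$ to $\beta_c$. The rate of growth is governed by
\[
\chi_\beta:=\frac{d}{d-1}\sum_{k=0}^{n-1}\big((d-1)\tanh\beta\big)^k.
\]

\begin{lem}\label{step}
If $\beta\ge0$, $\varepsilon>0$ and $2d\varepsilon\chi_\beta<1$, then
\[
\tau(\beta+\varepsilon)\le\frac{\tau(\beta)}{1-2d\varepsilon\chi_\beta}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} given Lemma \ref{step}]
Start from \eqref{zero} and apply the lemma $N$ times with $\varepsilon=\beta_c/N$. As $\chi_s$ is continuous in $s$, this is allowed for large $N$, and letting $N\to\infty$ gives
\[
\log\tau(\beta_c)\le2d\int_0^{\beta_c}\chi_s\,\mathrm{d}s.
\]
Substitute $x=(d-1)\tanh s$. On $[0,\beta_c]$ we have $\frac{\mathrm{d}x}{\mathrm{d}s}=(d-1)(1-\tanh^2s)\ge\frac{d(d-2)}{d-1}$, so
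\[
\log\tau(\beta_c)\le\frac{2d}{d-2}\int_0^1\sum_{k=0}^{n-1}x^k\,\mathrm{d}x=\frac{2d}{d-2}\sum_{k=1}^n\frac1k\le\frac{2d}{d-2}\log(en).
\]
Thus $\tau(\beta_c)\le e^6n^{2+4/(d-2)}$. Since $\beta_c=\frac12\log\frac d{d-2}\le\frac1{d-2}$ and $|E|\le dn/2$, every configuration has $\mu_{\beta_c,0}(\sigma)\ge2^{-n}e^{-2\beta_c|E|}\ge e^{-4n}$. For $t\ge3n^2\tau(\beta_c)$, inequality \eqref{mix} therefore bounds the total variation distance by $e^{-n}/2<1/4$, and the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{step}}
The only estimate we need concerns a change of the field at one vertex. Fix $\beta\ge0$ and put
\[
\theta=\tanh\beta,\qquad S_0=0,\qquad S_m=1+(d-1)\theta S_{m-1},
\]
so that $\chi_\beta=\frac d{d-1}S_n$.

\begin{prop}\label{field}
Let $H$ be a graph with $m$ vertices, all of degree at most $d$. Suppose that two fields $h,h'$ on $H$ agree except at a vertex $v$, where they differ by $2a\ge0$. Then every function $f$ satisfies
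\[
|\mu_{\beta,h}(f)-\mu_{\beta,h'}(f)|\le\tanh(a)\,\big(1+\deg(v)\,\theta S_{m-1}\big)\Lip(f).
\]
\end{prop}

\begin{proof}
We use induction on $m$ and assume $\Lip(f)\le1$. The probability that $\sigma_v=1$ has the form $\frac12(1+\tanh(h(v)+c))$, where $c$ does not depend on $h(v)$. Its values under the two measures thus differ by at most
\[
\sup_{x\in\R}\frac{\tanh(x+a)-\tanh(x-a)}2=\sup_{x\in\R}\frac{\sinh2a}{\cosh2x+\cosh2a}=\tanh a.
\]
Given $\sigma_v=\pm1$, the other spins have the same law $\nu_\pm$ under both measures. It is the Ising measure on $H-v$ with field $h$, shifted by $\pm\beta$ at each neighbor of $v$. Writing $f_\pm$ for $f$ with $\sigma_v$ set to $\pm1$, and using $|f_+-f_-|\le1$, we get
\[
|\mu_{\beta,h}(f)-\mu_{\beta,h'}(f)|\le\tanh(a)\,|\nu_+(f_+)-\nu_-(f_-)|\le\tanh(a)\,\big(1+|\nu_+(f_-)-\nu_-(f_-)|\big).
\]
If $v$ is isolated, in particular if $m=1$, then $\nu_+=\nu_-$ and we are done. Otherwise, pass from $\nu_-$ to $\nu_+$ by raising the field by $2\beta$ at one neighbor of $v$ at a time. Each neighbor has degree at most $d-1$ in $H-v$. By induction, each of these $\deg(v)$ changes moves the mean of $f_-$ by at most $\theta(1+(d-1)\theta S_{m-2})=\theta S_{m-1}$.
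\end{proof}

The factor $1+\deg(v)\theta S_{m-1}$ equals $1$ when $H$ has no edges, and is at most $\frac d{d-1}S_n=\chi_\beta$ when $H=G$. We will use both cases, one for each half of the following model.

\begin{defn}\label{decorated}
Given $\varepsilon>0$ and a field $h$, define $a>0$ by $\tanh^2a=\tanh\varepsilon$. The \textbf{decorated model} has a spin $\sigma_v=\pm1$ for each vertex and a spin $y_e=\pm1$ for each edge, with law
\[
\PR(\sigma,y)\propto\mu_{\beta,h}(\sigma)\prod_{e=uv\in E}e^{a\,y_e(\sigma_u+\sigma_v)}.
\]
\end{defn}

\begin{proof}[Proof of Lemma \ref{step}]
Fix $h$ and let $(\sigma,y)$ follow the decorated model. Since $e^{as}\propto1+s\tanh a$ for $s=\pm1$,
\[
\sum_{y_e=\pm1}e^{a\,y_e(\sigma_u+\sigma_v)}\propto1+\sigma_u\sigma_v\tanh^2a\propto e^{\varepsilon\sigma_u\sigma_v},
\]
so $\sigma$ has law $\mu_{\beta+\varepsilon,h}$. Now consider the two conditional laws.
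\begin{itemize}
\item Given $y$, the vector $\sigma$ is an Ising model on $G$ at inverse temperature $\beta$, with field $h(v)+a\sum_{e\ni v}y_e$ at $v$. Flipping one $y_e$ changes this field by $2a$ at two vertices. By Proposition~\ref{field}, every function $f$ of $\sigma$ satisfies
\[
\Lip\big(\E[f\mid y]\big)\le2\tanh(a)\,\chi_\beta\Lip(f).
\]
\item Given $\sigma$, the vector $y$ is an Ising model on the edgeless graph with vertex set $E$, with field $a(\sigma_u+\sigma_v)$ at $uv$. Flipping one $\sigma_v$ changes this field by $2a$ at no more than $d$ sites. By Proposition~\ref{field}, every function $g$ of $y$ satisfies
\[
\Lip\big(\E[g\mid\sigma]\big)\le d\tanh(a)\Lip(g).
\]
\end{itemize}
Set $Kf=\E\big[\E[f\mid y]\mid\sigma\big]$ and $\rho=2d\varepsilon\chi_\beta$. As $\tanh^2a=\tanh\varepsilon\le\varepsilon$, the two bounds combine to give
\[
\Lip(Kf)\le\rho\Lip(f).
\]

The operator $K$ preserves means, and it is self-adjoint on $L^2(\mu_{\beta+\varepsilon,h})$ because $\langle f,Kf'\rangle=\E\big[\E[f\mid y]\,\E[f'\mid y]\big]$. An eigenfunction of mean zero is not constant, so by the last display its eigenvalue is at most $\rho$. Hence every $f$ of mean zero satisfies
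\[
\Var\big(\E[f\mid y]\big)=\langle f,Kf\rangle\le\rho\Var(f),
\]
and consequently
\[
(1-\rho)\Var(f)\le\E\big[\Var(f\mid y)\big]\le\tau(\beta)\sum_{v\in V}\E\big[\Var(f\mid y,\sigma_{V\setminus v})\big]\le\tau(\beta)\sum_{v\in V}\E\big[\Var(f\mid\sigma_{V\setminus v})\big].
\]
The first and third inequalities come from the law of total variance. The second is the definition of $\tau(\beta)$, applied to the law of $\sigma$ given $y$. Adding a constant to $f$ changes none of these terms, and $h$ was arbitrary, so $\tau(\beta+\varepsilon)\le\tau(\beta)/(1-\rho)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B-B} R.~Bauerschmidt and T.~Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. 276 (2019), 2582--2588.

\bibitem{B-B-D} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier, \emph{Stochastic dynamics and the Polchinski equation: an introduction}, Probab. Surv. 21 (2024), 200--290.

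\bibitem{B-D} R.~Bauerschmidt and B.~Dagallier, \emph{Log-Sobolev inequality for near critical Ising models}, Comm. Pure Appl. Math. 77 (2024), 2568--2576.

\bibitem{Chen} M.-F.~Chen, \emph{Trilogy of couplings and general formulas for lower bound of spectral gap}, in Probability Towards 2000, Lecture Notes in Statist. 128, Springer, 1998.

\bibitem{C-C-Y-Z} X.~Chen, Z.~Chen, Y.~Yin and X.~Zhang, \emph{Rapid mixing at the uniqueness threshold}, arXiv:2411.03413v3.

\bibitem{C-F} X.~Chen and W.~Feng, \emph{Rapid mixing via coupling independence for spin systems with unbounded degree}, arXiv:2407.04672.

\bibitem{C-J-M-Y-Z} X.~Chen, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang, \emph{Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen--Wang dynamics}, arXiv:2604.10525.

\bibitem{C-E} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, arXiv:2203.04163.

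\bibitem{D-S-S} J.~Ding, J.~Song and R.~Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields 186 (2023), 477--492.

\bibitem{E-K-Z} R.~Eldan, F.~Koehler and O.~Zeitouni, \emph{A spectral condition for spectral gap: fast mixing in high-temperature Ising models}, Probab. Theory Related Fields 182 (2022), 1035--1051.

\bibitem{Fisher} M.~E.~Fisher, \emph{Transformations of Ising models}, Phys. Rev. 113 (1959), 969--981.

\bibitem{G-M} A.~Gerschenfeld and A.~Montanari, \emph{Reconstruction for models on random graphs}, Proc. 48th IEEE FOCS (2007), 194--204.

\bibitem{G-M-P} L.~A.~Goldberg, R.~Martin and M.~Paterson, \emph{Strong spatial mixing with fewer colors for lattice graphs}, SIAM J. Comput. 35 (2005), 486--517.

\bibitem{M-S} E.~Mossel and A.~Sly, \emph{Exact thresholds for Ising--Gibbs samplers on general graphs}, Ann. Probab. 41 (2013), 294--328.

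\bibitem{Pei} Y.~R.~Pei, \emph{Critical and near-critical influence bounds for ferromagnetic Ising models}, arXiv:2609.20866.

\bibitem{P-S} K.-I.~Prodromidis and A.~Sly, \emph{Polynomial mixing of the critical Glauber dynamics for the Ising model}, arXiv:2411.10318.

\bibitem{Weitz} D.~Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. 38th ACM STOC (2006), 140--149.

\end{thebibliography}
\end{document}
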